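\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\epf}{\hfill{$\square$}\medskip}

\begin{document}

\title[The square root formula for fern-cored hexagons]
{A short self-contained proof of the square root formula for
fern-cored hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Ciucu's theorem that the normalized
number of centrally symmetric lozenge tilings of a fern-cored hexagon is an
explicit product, whose square is the normalized number of all tilings. The
proof simplifies Byun's method of cutting along the axis of the fern. Both
counts are read off from one identity for paths of lozenges, and the only
formula quoted is the Vandermonde determinant. The same argument covers
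Ciucu's variant with two ferns, whose formula needs a small correction.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a simpler proof of the main result of Ciucu's article
\cite{Ciu}. That result concerns a hexagon from whose center a chain of
triangles, called a fern, has been removed. When the fern is changed and its
length is kept, the number of centrally symmetric tilings is multiplied by an
explicit product, and the number of all tilings by the square of that product.

The original proof is an induction based on a variant of Kuo condensation
from \cite{Sham}, and it takes the count of all tilings from \cite{Dual}.
Lai \cite{Lai} generalized the theorem, again by condensation, following the
shuffling theorem of Lai and Rohatgi \cite{LR}. The simplest proof we know of
is due to Byun \cite{ByunA,ByunB}. He sorts the tilings by the lozenges that
cross the axis of the fern, and counts the tilings of each half with the
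formula of Gelfand--Tsetlin and Cohn--Larsen--Propp \cite{GT,CLP}. He then
observes that, for two ferns, corresponding classes have a constant ratio.
Fulmek \cite{Ful} found this argument independently for tilings without
symmetry.

We keep the cut and the constant ratio, so what follows is a simplification
of Byun's proof and not an unrelated method. It removes three of its
components.

\begin{enumerate}
\item \emph{The separate computation for symmetric tilings.} The arguments of
\cite{ByunB} use one cancellation lemma for all tilings and another for the
symmetric ones. Here one identity gives both counts, by \eqref{sums}.

\item \emph{The passage to dented regions.} We record the paths that cross the
axis, instead of the lozenges that straddle it. The paths avoid the lobes and
stay in the hexagon automatically. Thus there are no forced lozenges to add,
no auxiliary dents at the boundary, and no cases according to which side of
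the hexagon is longer. The hyperfactorials come from one telescoping product.

\item \emph{The quoted enumeration.} We use no known tiling formula. Its place
is taken by a classical count of paths, needed only up to a constant and
proved below in one paragraph.
\end{enumerate}

The background to these results is MacMahon's enumeration of boxed plane
partitions \cite{Mac}, or equivalently of the lozenge tilings of a hexagon.
The centrally symmetric tilings correspond to the self-complementary plane
partitions, counted by Stanley \cite{Sta}.

\section{Statement of main results}

The \emph{fern} $F(a_1,\dotsc,a_k)$ consists of $k$ lattice triangles, its
\emph{lobes}, of sides $a_1,\dotsc,a_k\ge0$. Their horizontal sides are
consecutive intervals of a lattice line, listed from left to right. The lobes
of odd index point up, and the others point down. Put $a=a_1+\cdots+a_k$.

Let $\delta\in\{0,1\}$, and let $x\ge-\delta$ and $y,z\ge0$ be integers of the
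same parity. Take the lattice hexagon whose sides, clockwise from the top, are
\[
x+a+\delta,\quad y+a,\quad z+a,\quad x+a+\delta,\quad y+a,\quad z+a,
\]
and let $\ell$ be the horizontal line through its center. Place
$F(a_1,\dotsc,a_k)$ on $\ell$ with its right end $\delta/2$ units to the left
of the center, and remove it together with its image under the central
symmetry. The resulting region is the one denoted in \cite{Ciu} by
$FC_{x,y,z}(a_1,\dotsc,a_k,a_k,\dotsc,a_1)$ if $\delta=0$, and by
$FC'_{x,y,z}(a_1,\dotsc,a_k,a_k,\dotsc,a_1)$ if $\delta=1$.

We write $\M(R)$ for the number of lozenge tilings of a region $R$, and
$\M_\odot(R)$ for the number of centrally symmetric ones. Given
$e=(e_1,\dotsc,e_{2k})$, take the trapezoid with top side $e_2+e_4+\cdots$ and
slanted sides $e_1+e_3+\cdots$, and divide its base into consecutive intervals
of lengths $e_1,\dotsc,e_{2k}$. Remove the up-pointing unit triangles along
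the intervals of odd index. We call this region $S(e)$, and set
$s(e)=\M(S(e))$. Finally, let
\[
\h(n)=0!\,1!\cdots(n-1)!,\qquad b=\frac{x+y}{2},\qquad c=\frac{x+z}{2}.
\]

\begin{theo}[{\cite[Theorem 1]{Ciu}}]\label{one}
Let $x,y,z\ge0$ be even, let $e=(a_1,\dotsc,a_k,a_k,\dotsc,a_1)$, and put
$r_j=e_1+\cdots+e_j$. Then $R=FC_{x,y,z}(e)$ and $R_0=FC_{x,y,z}(a,a)$ satisfy
\begin{align}
\frac{\M_\odot(R)}{\M_\odot(R_0)}
&=\sqrt{\frac{\M(R)}{\M(R_0)}}\notag\\
&=s(e)\,\frac{\h(c+a)}{\h(b+a)}
\prod_{i=1}^{k}\frac{\h(b+r_{2i-1})}{\h(c+r_{2i-1})}
\prod_{i=1}^{k-1}\frac{\h(c+r_{2i})}{\h(b+r_{2i})}.
\label{main}
\end{align}
\end{theo}

\begin{theo}[{cf.\ \cite[Theorem 2]{Ciu}}]\label{two}
Let $x\ge-1$ and $y,z\ge0$ have the same parity. Obtain $e$ from
$(a_1,\dotsc,a_k,a_k,\dotsc,a_1)$ by adding $1$ to whichever of the two middle
entries has even index, and put $r_j=e_1+\cdots+e_j$. Then both equalities in
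\eqref{main} hold for
\[
R=FC'_{x,y,z}(a_1,\dotsc,a_k,a_k,\dotsc,a_1),\qquad R_0=FC'_{x,y,z}(a,a).
\]
\end{theo}

\noindent\textsc{Remark 1.} In the arXiv version of \cite[Theorem 2]{Ciu}, the
$1$ is added to entry $k$ in the argument of $s$, and to entry $k+1$ in the
hyperfactorials. The choice does not affect $s$ (see Remark~2), so for odd $k$
that formula is ours. For even $k$ it is ours times $(b+a)!/(c+a)!$, and this
factor should not be there. Indeed, for $k=2$ and $a_2=0$ we have $R=R_0$, so
the ratio is $1$.

\medskip
Our one tool is the following lemma. For a sequence $p=(p_1,\dotsc,p_n)$ let
\[
\Delta(p)=\prod_{i<j}(p_j-p_i)=\det\bigl(p_i^{\,j-1}\bigr)_{i,j=1}^n .
\]
A set is identified with the increasing sequence of its elements.

\begin{lem}\label{paths}
Let $n,h\ge0$ and $m=n+h-1$. Consider $n$ paths that start at the positions
$0,1,\dotsc,n-1$, make $h$ simultaneous steps of size $0$ or $1$, and never
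meet. The number of such families ending at $0\le p_1<\cdots<p_n\le m$ is
\[
C_{n,h}\,\frac{\Delta(p)}{\prod_{i=1}^n p_i!\,(m-p_i)!},
\]
where $C_{n,h}>0$ does not depend on $p$.
\end{lem}

The lemma is classical. It counts the ``stars'' of vicious walkers (see
\cite{KGV}), and it is the counterpart for paths of the formula in
\cite{GT,CLP}. The one-step identity in its proof is of the kind used by
Borodin and Gorin \cite{BG}.

\section{Proof of Theorems \ref{one} and \ref{two}}

{\it Proof of Lemma \ref{paths}.} We use induction on $h$. For $h=0$ there is
only one $p$, and one family. For $h\ge1$, sum over the last step
$\varepsilon\in\{0,1\}^n$. By the induction hypothesis, the number of families
is $C_{n,h-1}/\prod_i p_i!\,(m-p_i)!$ times
\[
\sum_{\varepsilon}\Delta(p-\varepsilon)
\prod_{i=1}^n p_i^{\varepsilon_i}(m-p_i)^{1-\varepsilon_i}
=\det\Bigl((m-p_i)\,p_i^{\,j-1}+p_i\,(p_i-1)^{j-1}\Bigr)_{i,j=1}^n .
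\]
Here all $\varepsilon$ may be included, since the summand vanishes when
$p-\varepsilon$ has two equal entries, or an entry $-1$ or $m$. The equality is
linearity in the rows. Column $j$ lists the values of a polynomial of degree
$j-1$ with leading coefficient $m-j+1>0$. Hence the determinant equals
$m(m-1)\cdots(m-n+1)\,\Delta(p)$.
\epf

{\it Proof of Theorems \ref{one} and \ref{two}.} Take $\delta=0$ for
Theorem~\ref{one} and $\delta=1$ for Theorem~\ref{two}. The top side of the
hexagon has length $n=x+a+\delta$ and lies $h=\frac{y+z}{2}+a$ rows above
$\ell$. Label the unit segments of $\ell$ by consecutive integers, so that the
core spans the labels $1,\dotsc,L$, where $L=2a+\delta$. The central symmetry
sends $t$ to $\bar t=L+1-t$.

Let $D$ be the set of labels on the down-pointing lobes of $R$. The set of
labels on all lobes is the disjoint union $K=D\cup\bar D$. Let $E=\bar E$
consist of the other labels inside the hexagon. Define $D_0$ likewise for
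$R_0$. The sets $K$ and $E$ are the same for the two regions.

\medskip
\noindent\emph{The cut.} Encode a tiling, as usual, by the non-intersecting
paths of lozenges that cross horizontal unit segments. Above $\ell$ there are
$n$ paths, running from the top side to $D\cup Y$ for some $Y\subseteq E$ with
$|Y|=x+\delta$. Below $\ell$ there are $n$ paths from $\bar D\cup Y$ to the
bottom side. The central symmetry turns these into paths from the top side to
$D\cup\bar Y$.

Conversely, any two non-intersecting families with these endpoints come from a
unique tiling. Indeed, a descending path that enters an up-pointing triangle
based on $\ell$ must end on the base of that triangle. So our paths enter no
lobe, nor the triangle that the hexagon cuts off from the trapezoid bounded by
$\ell$ and the lines of the three upper sides. The horizontal unit segments of
$R$ that no path meets are interior, and they are the short diagonals of the
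remaining lozenges.

Let $N(P)$ be the number of non-intersecting families from the top side to a
set $P$ of labels. Then the number of tilings with a given $Y$ is
\[
T(Y)=N(D\cup Y)\,N(D\cup\bar Y).
\]
A tiling is centrally symmetric exactly when its two families coincide, which
requires $Y=\bar Y$. Therefore
\begin{equation}\label{sums}
\M(R)=\sum_{Y}T(Y),\qquad \M_\odot(R)=\sum_{Y=\bar Y}\sqrt{T(Y)}.
\end{equation}

\medskip
\noindent\emph{The square root.} The lines of the northwestern and
northeastern sides meet $\ell$ at $b$ units to the left and $c$ units to the
right of the core, and $n+h=b+L+c$. Measure positions from the first of these
lines. The label $t$ then has position $p=b+t-1$, and $m-p=c+\bar t-1$. By
Lemma~\ref{paths}, with $C=C_{n,h}$,
\[
N(P)=C\,\Delta(P)\prod_{t\in P}w(t),\qquad
w(t)=\frac{1}{(b+t-1)!\,(c+\bar t-1)!}.
\]
Put $W(D)=\Delta(D)\prod_{d\in D}w(d)$. Since $|\bar t-d|=|t-\bar d|$ and
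$K=D\cup\bar D$, we obtain
\begin{equation}\label{key}
T(Y)=W(D)^2\cdot C^2\,\Delta(Y)\Delta(\bar Y)
\prod_{t\in Y}\Bigl(w(t)\,w(\bar t)\prod_{u\in K}|t-u|\Bigr).
\end{equation}
Everything after $W(D)^2$ is positive, and is the same for $R$ and $R_0$. The
sums in \eqref{sums} are not empty: we have $|E|=x+\delta+\min(y,z)$, and
either $x+\delta$ is even or $E$ contains the label $a+1=\overline{a+1}$. So
\eqref{sums} and \eqref{key} give
\begin{equation}\label{root}
\frac{\M_\odot(R)}{\M_\odot(R_0)}=\sqrt{\frac{\M(R)}{\M(R_0)}}
=\frac{W(D)}{W(D_0)}.
\end{equation}

\medskip
\noindent\emph{The product.} Let $\Phi(t)=\h(c+t)/\h(b+t)$, so that
\[
w(t)=\frac{\Phi(t)}{\Phi(t-1)}\cdot\frac{1}{(c+t-1)!\,(c+\bar t-1)!}.
\]
The product of the last factor over $D$ is $\prod_{u\in K}1/(c+u-1)!$, which
cancels in \eqref{root}. The first factor telescopes, because the labels on
the down-pointing lobes fill the intervals $(r_{2i-1},r_{2i}]$ for $R$, and the
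interval $(a,L]$ for $R_0$. (If $\delta=1$, adjoin the label $a+1$ to both
sets. This does not change the quotient.) As $r_{2k}=L$, we get
\begin{equation}\label{prod}
\frac{W(D)}{W(D_0)}=\frac{\Delta(D)}{\Delta(D_0)}\;\Phi(a)
\prod_{j=1}^{2k-1}\Phi(r_j)^{(-1)^j}.
\end{equation}

It remains to see that $\Delta(D)/\Delta(D_0)=s(e)$. Neither side involves
$x$, $y$ or $z$, so take $x=y=z=0$. Then $\Phi=1$, and by \eqref{root} and
\eqref{prod} the quotient is $\M_\odot(R)/\M_\odot(R_0)$. Also $Y=E$ is forced,
so $\M_\odot(R)=N(D\cup E)$. This counts the path families that encode the
tilings of $S(e)$, and hence equals $s(e)$. Finally $N(D_0\cup E)=1$, since
every path must step to the right each time. This proves \eqref{main}.
\epf

\noindent\textsc{Remark 2.} For $\delta=1$, the last paragraph may also be run
with $(x,y,z)=(-1,1,1)$. Again $\Phi=1$, but now $Y=\emptyset$ and $N(D_0)=1$.
This gives $\Delta(D)/\Delta(D_0)=N(D)=s(e')$, where $e'$ has the $1$ added to
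the middle entry of odd index. Thus $s(e')=s(e)$, as stated in Remark~1.

\section{Concluding remarks}

In this paper we have derived both equalities in Ciucu's theorem from the
identity \eqref{key}. It says that the distribution of the crossing set $Y$ in
a uniformly random tiling does not depend on the shape of the fern. By
\eqref{sums},
\[
\frac{\M_\odot(R)}{\sqrt{\M(R)}}=\sum_{Y=\bar Y}\sqrt{\Pr(Y)},
\]
so the square root phenomenon is a formal consequence of this invariance.

The derivation of \eqref{key} uses only that $K$ is the disjoint union of $D$
and $\bar D$. Hence \eqref{root} holds for any two centrally symmetric systems
of ferns on $\ell$ that occupy the same segments, provided a symmetric tiling
exists. This is the square root identity conjectured in \cite{Ciu}, first
proved by Byun \cite{ByunA} and Lai \cite{Lai}.

Our argument is not bijective, and it does not answer the request in
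\cite{Ciu} for a bijective proof.

\end{document}
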